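\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\w}{\wedge}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Sp}{\mathrm{Sp}_3\C}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hd}[1]{\par\smallskip\noindent\texttt{#1}}

\begin{document}
\sloppy

\title{The number of projective deformations of a Legendrian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian surface, projective deformation, Painlev\'e equation, conic bundle}
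\subjclass[2020]{53A20, 14J26}

\begin{abstract}
Consider a nondegenerate Legendrian surface in $\PP^5$. Wang showed that its $\Psi$-deformations depend on at most three parameters, and found the structure equations of the surfaces for which there are three. We prove that the $\Psi$-deformations, the trivial one included, form a three parameter family, a one parameter family, or a set of at most five elements. The bound five is attained on a smooth projective surface. We list all surfaces with infinitely many $\Psi$-deformations, in terms of Weierstrass functions and solutions of the first two Painlev\'e equations. The smooth projective surfaces in the list are exactly the members of an explicit series of rational conic bundles, which begins with the del Pezzo surface of degree 6.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
Let $\la\,,\ra$ be a symplectic form on $\C^6$, with symmetry group $\Sp$. A holomorphic immersion $[x]:M\to\PP^5$ of a surface is \emph{Legendrian} if $\la x,dx\ra=0$. Its second fundamental form is the cubic differential $\Phi=\la dx,d^2x\ra$, and the surface is \emph{nondegenerate} if $\Phi$ has three distinct linear factors. These define the \emph{asymptotic web}.

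Compact Legendrian varieties were constructed by Bryant in dimension one, \cite{Br}, and by Landsberg and Manivel, \cite{LM}, and Buczy\'nski, \cite{Bu1,Bu2}, in higher dimension. Wang proposed to look for special Legendrian surfaces through a deformation problem, \cite{Wa}, modelled on Cartan's projective deformation of surfaces in $\PP^3$, \cite{Ca}. He defined a cubic differential $\Psi$ of order four, and called a deformation which preserves $\Phi$ and $\Psi$ a \emph{$\Psi$-deformation}. He showed that these depend on at most three parameters, and on at most two if the web is not flat, \cite[\S4.1]{Wa}. His main theorem divides the surfaces with three parameters into $D_0$-surfaces, which depend on a function of one variable, and $D$-surfaces, which depend on four constants, \cite[\S4.2]{Wa}. Both classes are described by structure equations. These were integrated for two $D_0$-surfaces, one of which is the smooth del Pezzo surface of degree 6. Since Kummer's quartic is maximally deformable in Cartan's sense, one aim was to find a Legendrian analogue of it. We know of no later work on this problem.

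In the present paper we obtain the optimal bound for the number of $\Psi$-deformations when it is finite, and classify, locally and globally, the surfaces for which it is infinite. Let $\Def(x)$ be the set of $\Psi$-deformations of a nondegenerate germ $x$, up to $\Sp$. It contains $x$ itself.

\medskip
\textbf{Main results.}

1. Either $\Def(x)\cong\C^3$, or $\Def(x)\cong\C$, or $\Def(x)$ has at most five elements, Theorem \ref{count}. The last case holds whenever the web is not flat. In particular no surface has exactly a two parameter family of $\Psi$-deformations.

2. The bound five is optimal. It is attained by the general germ of a smooth projective surface, Theorems \ref{five} and \ref{smooth}.

3. All surfaces with infinite $\Def(x)$ are listed, Theorems \ref{three} and \ref{one}. The $D$-surfaces form two families, governed by the first and the second Painlev\'e equation.

4. A smooth projective Legendrian surface has a germ with infinite $\Def(x)$ if and only if it is congruent to the closure of
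\[
\{\,[z_1:tz_1:z_2:tz_2:z_3:R(t)z_3]\ \mid\ z_1^2+z_2^2+R'(t)z_3^2=0\,\},
\]
where $R:\PP^1\to\PP^1$ has degree $d\ge2$ and $2d-2$ distinct critical values, Theorem \ref{global}. This is a rational $D_0$-surface of Picard number $2d$. Moreover every algebraic $D_0$- or $D$-surface, smooth or not, is birationally ruled, Proposition \ref{alg}. So none is birational to a Kummer surface.

\medskip
We do not decide whether $\Def(x)$ can have exactly three or four elements.

The third result is analogous to the description of Bonnet surfaces by Painlev\'e transcendents due to Bobenko and Eitner, \cite{BE}. Our method is to describe the surface by one linear equation of order two and one of order three. Such pairs of operators are familiar from the stationary Veselov--Novikov equation, which Ferapontov related to surfaces in $\PP^3$, \cite{Fe}, and from quantum systems with a cubic integral. The potentials $v$ of types $D_1$ and $L_0$ below occur in Gravel's classification of separable systems of this kind, \cite{Gr}.

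Section \ref{sec2} derives the structure equation. Section \ref{sec3} counts the deformations, and Section \ref{sec4} lists the infinite families. Section \ref{sec5} constructs the examples, and Section \ref{sec6} treats projective surfaces. All local objects are holomorphic germs unless stated otherwise.

\section{Legendrian surface}\label{sec2}
In this section a nondegenerate Legendrian surface is encoded by a coframe and three functions $p,q,v$, subject to three equations. We then express $\Psi$ in these terms.

\subsection{Structure equation}
The definition of $\Psi$ in \cite{Wa} treats one asymptotic foliation differently from the other two. We fix this foliation, and call the surface \emph{marked}. A coframe $(\alpha,\beta)$ and a lift $x:M\to\C^6$ are \emph{adapted} if
\[
\Phi=3\alpha^2\beta+\beta^3
\]
and $\beta=0$ is the marked foliation. They are unique up to $\alpha\to-\alpha$ and the rescalings $(\alpha,\beta,x)\to(\lambda^2\alpha,\lambda^2\beta,\lambda^3x)$. Define a 1-form $\gamma$ and a function $\kappa$ by
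\[
d\alpha=2\gamma\w\alpha,\qquad d\beta=2\gamma\w\beta,\qquad d\gamma=-\kappa\,\alpha\w\beta .
\]
Thus $2\gamma$ is the Chern connection of the web, and the web is flat when $\kappa=0$.

A quantity $F$ has \emph{weight} $w$ if it rescales by $\lambda^w$. Its covariant derivatives, of weight $w-2$, are defined by $dF-w\gamma F=(XF)\alpha+(YF)\beta$. Exterior differentiation gives
\begin{equation}\label{comm}
XYF-YXF=w\kappa F .
\end{equation}
On the scalars $\kappa,m,n,p,q,r,u,v$, numerical subscripts denote covariant derivatives: $p_1=Xp$, $p_2=Yp$, $p_{12}=YXp$, and so on.

\begin{proposition}\label{structure}
An adapted lift satisfies equations
\begin{equation}\label{linear}
X^2x-Y^2x=vx,\qquad X^3x=pXx+qYx+rx ,
\end{equation}
where $p,q,v$ have weight $-4$, $r=\frac12(p_1-q_2)$, and
\begin{align}
3v_1&=4r-3\kappa_2,\label{I}\\
p_2&=q_1-4\kappa_1,\label{II}\\
\tfrac13(r_{11}-4pr)&=\tfrac12(q_{222}-q_{112})+qv_2+2q_2v+4\kappa q_1+3\kappa_1q.\label{III}
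\end{align}
Conversely, a coframe and a solution $(p,q,v)$ of \eqref{I}--\eqref{III} determine a marked Legendrian germ, uniquely up to $\Sp$. The components of $x$ form a basis of the scalar solutions of \eqref{linear}.
\end{proposition}

\begin{proof}
Let $Z_i\in\{X,Y\}$. The numbers $\la Z_1x,Z_2Z_3x\ra$ are the components of $\Phi$, so they are constant. Hence
\[
\la Z_1Z_2x,Z_3Z_4x\ra=-\la Z_2x,Z_1Z_3Z_4x\ra .
\]
Since $x,Xx,Yx$ span a Lagrangian subspace, \eqref{comm} shows that this expression is totally symmetric. It changes sign when the two pairs are exchanged, so it vanishes. It follows that
\[
e_0=x,\quad e_1=Xx,\quad e_2=Yx,\quad f_1=Xe_2,\quad f_2=Ye_2
\]
extend by a vector $f_0$ to a symplectic frame with $\la e_i,f_j\ra=\delta_{ij}$. It also follows that $X^2x-Y^2x$ is orthogonal to these five vectors, and that $X^3x$ is orthogonal to $e_0,e_1,e_2$. This gives \eqref{linear} for some $p,q,r,v$.

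The remaining derivatives of the frame have the form
\begin{align*}
Xe_1&=f_2+ve_0, & Ye_1&=f_1-3\kappa e_0,\\
Xf_1&=\textstyle\sum A_{i1}e_i-f_0, & Yf_1&=\textstyle\sum B_{i1}e_i,\\
Xf_2&=\textstyle\sum A_{i2}e_i, & Yf_2&=\textstyle\sum B_{i2}e_i-f_0,\\
Xf_0&=\textstyle\sum A_{i0}e_i-vf_1, & Yf_0&=\textstyle\sum B_{i0}e_i+3\kappa f_1,
\end{align*}
with $A,B$ symmetric. We fix $f_0$ by $A_{01}=0$. Put $m=r-v_1$. Computing $X^3x$ gives
\[
A_{22}=q,\qquad A_{12}=p-v,\qquad A_{02}=m .
\]
The integrability condition is \eqref{comm} for $e_0,e_1,e_2,f_1,f_2,f_0$, with weights $3,1,1,-1,-1,-3$. For $e_0$ it holds identically. For $e_1,e_2$ it says
\begin{gather*}
A_{11}=q+3\kappa,\quad B_{12}=q-\kappa,\quad B_{11}=p-v,\quad B_{22}=p-2v,\\
B_{01}=m,\qquad B_{02}=-3\kappa_1-v_2 .
\end{gather*}
For the $f_j$ six further equations remain. Three of them are
\[
XB_{22}-YA_{22}=2m,\quad YA_{11}-XB_{11}=2m,\quad XB_{12}-YA_{12}+B_{02}=0,
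\]
which amount to $2r=p_1-q_2$, \eqref{I} and \eqref{II}. Two more give
\begin{align*}
B_{00}&=-m_1-v(p-v)-3\kappa(q+3\kappa),\\
A_{00}&=XB_{02}-m_2+vB_{12}+3\kappa A_{12}=-3\kappa_{11}-r_2+qv+3\kappa p .
\end{align*}
The last is $XB_{00}-YA_{00}+2vm=0$. Since $m=\kappa_2-r/3$, it reads
\begin{multline*}
\tfrac13r_{11}+r_{22}-\kappa_{211}+3\kappa_{112}-p(v_1+3\kappa_2)\\
=qv_2+2q_2v+3\kappa_1q+3\kappa(q_1+p_2)+18\kappa\kappa_1 .
\end{multline*}
By \eqref{comm} and \eqref{II},
\[
\kappa_{211}=\kappa_{112}-14\kappa\kappa_1,\qquad
r_{22}=\tfrac12(q_{112}-q_{222})-2\kappa_{112}+2\kappa_2p+2\kappa p_2 .
\]
Substituting these, together with \eqref{I} and \eqref{II}, gives \eqref{III}.

All coefficients of the frame equations are now expressed by the coframe and $p,q,v$, so the converse follows from the Frobenius theorem. Finally, the components of $x$ are independent because its derivatives span $\C^6$. The symbols $X^2-Y^2$, $X^3$ generate an ideal of colength six, so \eqref{linear} has at most six independent scalar solutions.
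\end{proof}

\subsection{The cubic differential $\Psi$}
We recall the definition from \cite[\S2.1]{Wa}. There $\Phi=3\omega^1\omega^2(\omega^1+\omega^2)$, and the marked foliation is $\omega^1+\omega^2=0$. Let $\nabla_1,\nabla_2$ be the covariant derivatives dual to $\omega^1,\omega^2$. Wang's frame contains vectors $\bar f_1,\bar f_2$, and has coefficients $a_1,\dots,a_4$, such that
\begin{gather*}
\nabla_1^2x=\bar f_2+(a_2+a_4)x,\qquad \nabla_2^2x=\bar f_1+(a_1+a_3)x,\\
(\nabla_1\nabla_2+\nabla_2\nabla_1)x=2(\bar f_1+\bar f_2),\qquad
[\nabla_1,\nabla_2]x=\tfrac65(a_2-a_3)x,\\
(\nabla_1-\nabla_2)(\bar f_1+\bar f_2)\equiv(a_2-a_3-a_1)\nabla_1x+(a_2-a_3+a_4)\nabla_2x \pmod x .
\end{gather*}
Then $\Psi=\omega^1\omega^2(\psi_1\omega^1+\psi_2\omega^2)$, with $\psi_1=a_1+2a_2$ and $\psi_2=2a_3+a_4$.

Choose constants $a,b$ with $6b^3=1$, $a^2=-3b^2$. The coframe defined by $\omega^1=a\alpha+b\beta$, $\omega^2=-a\alpha+b\beta$ is adapted, with $X=a(\nabla_1-\nabla_2)$ and $Y=b(\nabla_1+\nabla_2)$. Substitution in \eqref{linear} gives
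\begin{align*}
v&=\tfrac43a^2\textstyle\sum a_i, & p&=a^2\bigl(\textstyle\sum a_i+\tfrac12(a_1+a_4)\bigr),\\
\kappa&=\tfrac45ab\,(a_2-a_3), & q&=a^3b^{-1}\bigl(\tfrac12(a_1-a_4)-(a_2-a_3)\bigr).
\end{align*}
Therefore
\begin{equation}\label{dict}
3v-2p=a^2(\psi_1+\psi_2),\qquad
q=\tfrac12a^3b^{-1}(\psi_1-\psi_2)+\tfrac{15}2\kappa .
\end{equation}
The $D_0$-surfaces are defined by $a_1=a_4$, $a_2=a_3$, that is, by $\kappa=q=0$.

\section{$\Psi$-deformation}\label{sec3}
In this section the deformation problem is reduced to two equations for one function. When the web is not flat, they imply an algebraic equation of degree five.

\begin{definition}[{\cite[\S\S3--4]{Wa}}]
Let $x$ be a marked nondegenerate Legendrian germ. A \emph{$\Psi$-deformation} of $x$ is a Legendrian germ $x'$ on the same surface, with the same adapted coframes, such that $\Psi'=\Psi$ in these coframes. The set of all $\Psi$-deformations modulo $\Sp$ is denoted by $\Def(x)$.
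\end{definition}

\begin{lemma}\label{deflemma}
Put $n=4(p_1+q_2)$. The elements of $\Def(x)$ correspond bijectively to the solutions $u$, of weight $-4$, of
\begin{equation}\label{defeq}
u_2=0,\qquad u_{111}=6uu_1+4pu_1+nu .
\end{equation}
The deformation given by $u$ has coefficients $(p+\frac32u,\,q,\,v+u)$.
\end{lemma}

\begin{proof}
The coframe determines $\kappa$. So by \eqref{dict}, $\Psi$ is preserved exactly when the coefficients change as stated, for some $u$. Then $r$ changes by $\frac34u_1$, and \eqref{I} is preserved. Equation \eqref{II} is preserved when $u_2=0$. Given this, \eqref{III} is preserved when
$\frac14u_{111}-pu_1-2ru-\frac32uu_1=2q_2u$.
\end{proof}

If the web is flat, we rescale so that $\gamma=0$. Then $\alpha=ds$, $\beta=dt$, $X=\partial_s$, $Y=\partial_t$. These \emph{flat coordinates} are unique up to translation, a common constant factor, and $s\to-s$.

\begin{theorem}\label{count}
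Let $x$ be a marked nondegenerate Legendrian germ.

\textnormal{a)} If the web is not flat, $\Def(x)$ has at most five elements.

\textnormal{b)} If the web is flat and $p_t=q_{tt}=0$, then $\Def(x)\cong\C^3$.

\textnormal{c)} If the web is flat, $p_s+q_t=0$ and $p_t\not\equiv0$, then $\Def(x)\cong\C$.

\textnormal{d)} In all other cases $\Def(x)$ has at most two elements.

\noindent The bounds in \textnormal{a)} and \textnormal{d)} are attained.
\end{theorem}

\begin{proof}
\texttt{Case $\kappa\not\equiv0$.} Let $u$ solve \eqref{defeq}. From $u_2=0$ and \eqref{comm},
\begin{align*}
Yu_1&=4\kappa u,\\
Yu_{11}&=10\kappa u_1+4\kappa_1u,\\
Yu_{111}&=18\kappa u_{11}+14\kappa_1u_1+4\kappa_{11}u .
\end{align*}
Applying $Y$ to the second equation of \eqref{defeq} therefore gives
\[
18\kappa u_{11}+14\kappa_1u_1+4\kappa_{11}u=24\kappa u^2+4p_2u_1+(16\kappa p+n_2)u .
\]
We work in the field of meromorphic germs. All coefficients introduced below lie in this field and are independent of $u$. The last equation has the form
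\begin{equation}\label{second}
u_{11}=\tfrac43u^2+Bu_1+Cu .
\end{equation}
Apply $X$, eliminate $u_{11}$ by \eqref{second}, and compare with \eqref{defeq}. One gets
\[
\tfrac{10}3(u-E)u_1=\tfrac43Bu^2+(BC+XC-n)u,
\]
where $E=\frac3{10}(B^2+XB+C-4p)$. Hence $y=u-E$ satisfies equations
\begin{equation}\label{ysys}
yXy=c_2y^2+c_1y+c_0,\qquad X^2y=\tfrac43y^2+BXy+d_1y+d_0 .
\end{equation}
Suppose $y\not\equiv0$. Then $Xy=c_2y+c_1+c_0y^{-1}$, and
\[
X^2y=(Xc_2)y+Xc_1+(Xc_0)y^{-1}+(c_2-c_0y^{-2})(c_2y+c_1+c_0y^{-1}).
\]
Substituting in \eqref{ysys} and multiplying by $y^3$, we see that $y$ is a root of a fixed polynomial
\[
\tfrac43y^5+\dots+c_0^2 .
\]
If $y\equiv0$, then $c_0=0$ by \eqref{ysys}, so $y$ is again a root. This proves a).

\hd{Case $\kappa=0$.} In flat coordinates $u=u(s)$, and
\[
u'''=6uu'+4pu'+nu .
\]
Under the assumption of b) the coefficients do not depend on $t$, and $u,u',u''$ may be prescribed at a point. Otherwise $p_t$ and $n_t$ do not both vanish identically, and $4p_tu'+n_tu=0$. If $p_t=0$, this forces $u=0$. If $p_t\not\equiv0$, it shows that any two solutions are proportional. Suppose that $u\ne0$ and $\lambda u$ are solutions, for a constant $\lambda\ne0,1$. Then $uu'=0$, so $u$ is constant and $n=0$. Conversely, if $n=0$, all constants are solutions. This proves c) and d).

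The bounds are attained in Example \ref{pair} and Theorem \ref{five}.
\end{proof}

\begin{example}\label{pair}
In flat coordinates, $(p,q,v)=(2st,\,s^2+t^2,\,0)$ has $r=0$ and solves \eqref{I}--\eqref{III}. Equation \eqref{defeq} becomes $su'+2u=0$, $u'''=6uu'$. Near a point with $s\ne0$ its solutions are $0$ and $2/s^2$.
\end{example}

\section{Surfaces with infinitely many $\Psi$-deformations}\label{sec4}
In this section we solve the structure equation in cases b) and c) of Theorem \ref{count}. In flat coordinates it reads
\begin{equation}\label{flat}
\begin{gathered}
p_t=q_s,\qquad 3v_s=4r=2(p_s-q_t),\\
\tfrac13(r_{ss}-4pr)=\tfrac12(q_{ttt}-q_{sst})+qv_t+2q_tv .
\end{gathered}
\end{equation}
The letters $c,k$ denote arbitrary constants.

\subsection{Surfaces with $\infty^3$ $\Psi$-deformations}

\begin{theorem}\label{three}
A germ has a three parameter family of $\Psi$-deformations if and only if its web is flat and, in suitable flat coordinates, $p=p(s)$ and one of the following holds.
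\[
\begin{array}{llll}
(D_0)& q=0,& p'''=4pp',& v=\frac23p-W(t),\ \ W\text{ arbitrary};\\[3pt]
(D_1)& q=1,& p'''=4pp'+c,& v=\frac23p+\frac16ct+k;\\[3pt]
(D_2)& q=t,& p'''=4pp'+4p-8s,& v=\frac23(p-s)+kt^{-2}.
\end{array}
\]
\end{theorem}

\begin{proof}
The conditions $p_t=q_{tt}=0$ and the first line of \eqref{flat} mean that
\[
p=p(s),\qquad q=\epsilon t+\epsilon_0,\qquad v=\tfrac23(p-\epsilon s)-W(t)
\]
with constants $\epsilon,\epsilon_0$. The second line of \eqref{flat} becomes
\[
p'''-4pp'-4\epsilon p+8\epsilon^2s=-6(qW'+2\epsilon W),
\]
so both sides equal a constant $c$. After rescaling and translating, $q$ is $0$, $1$ or $t$. When $q=t$, a translation of $s$ makes $c=0$. Solving for $W$ gives the list.
\end{proof}

\begin{remark}
The $D$-surfaces of \cite{Wa} are those of types $D_1$ and $D_2$. In type $D_1$ one has $p''=2p^2+cs+\mathrm{const}$, which for $c\neq0$ is the first Painlev\'e equation. In type $D_2$ the function $U=\frac23(p-s)$ satisfies $U'''=6UU'+4sU'+8U$. This is solved by the classical Miura substitution $U=y'+y^2$, see \cite{FA}, where $y$ satisfies the second Painlev\'e equation $y''=2y^3+4sy+\nu$. Indeed
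\[
U'''-6UU'-4sU'-8U=(\partial_s+2y)\,\partial_s\,(y''-2y^3-4sy).
\]
One also finds $U'=2y(U+2s)+\nu$ and $U''=2(U-y^2)(U+2s)+2y(U'+2)$. So all initial values with $U+2s\ne0$ are obtained.
\end{remark}

\subsection{Surfaces with $\infty^1$ $\Psi$-deformations}
Put $\sigma=s+\im t$, $\tau=s-\im t$.

\begin{theorem}\label{one}
A germ has exactly a one parameter family of $\Psi$-deformations if and only if its web is flat and, in suitable flat coordinates, $(p,q,v)$ is one of the following.
\[
\begin{array}{ll}
(L_0)&\bigl(f+g+\frac32k,\ \ \im(f-g),\ \ \frac43(f+g)+k\bigr);\\[3pt]
(L_1)&(t,\ s,\ k);\\[3pt]
(L_2)&\bigl(\sqrt3\,t-s,\ \ \sqrt3\,s+t,\ \ \frac49\sqrt3\,t-\frac43s\bigr).
\end{array}
\]
Here $f=f(\sigma)$ and $g=g(\tau)$ are not both constant, and
\[
f'''=4ff'+c,\qquad g'''=4gg'-c .
\]
\end{theorem}

\begin{proof}
The condition $p_s+q_t=0$ and the first line of \eqref{flat} mean that
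\[
p=f(\sigma)+g(\tau),\qquad q=\im(f-g),\qquad v=\tfrac43p-W(t).
\]
The second line of \eqref{flat} becomes
\begin{equation}\label{func}
\tfrac23(f'''-4ff')+\tfrac23(g'''-4gg')=qW'+2q_tW .
\end{equation}
We must solve this with $p_t\not\equiv0$.

\hd{Case $W=k$.} The variables separate. Subtracting $\frac34k$ from $f$ and $g$ gives $L_0$. The equations for $f,g$ have no nonconstant linear solutions, so $p_t=0$ only when both are constant.

\hd{Case $W'\not\equiv0$.} Applying $\partial_s^2+\partial_t^2$ to \eqref{func} gives
\[
4W'q_{tt}+4W''q_t+W'''q=0 .
\]
So the functions $q(s,\cdot)$ span a space $\mathcal E$ of dimension at most two. Since $q_{ss}=-q_{tt}$, the operator $\partial_t^2$ preserves $\mathcal E$, and the curve $s\mapsto q(s,\cdot)$ in $\mathcal E$ solves a linear equation with constant coefficients. Thus $q$ is an exponential polynomial in $s$. As $f'$ and $g'$ are combinations of $q_s$ and $q_t$, also $f$ and $g$ are exponential polynomials.

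Suppose a nonzero exponent occurs in $f$ or $g$. Take one of maximal modulus, $\mu$, with corresponding terms $a(\sigma)e^{\mu\sigma}$ and $b(\tau)e^{\mu\tau}$. The terms of \eqref{func} with exponent $2\mu$ in $s$ give
\[
(a^2e^{2\mu\sigma})'+(b^2e^{2\mu\tau})'=0 .
\]
Since $\sigma,\tau$ are independent, $a=b=0$, a contradiction. Hence $f,g$ are polynomials.

Let $N\geq1$ be the larger degree, and let $a,b$ be the coefficients of $\sigma^N,\tau^N$. The right side of \eqref{func} has degree at most $N$ in $s$. If $N\ge2$, the coefficient of $s^{2N-1}$ gives $a^2+b^2=0$. If $N\ge3$, that of $s^{2N-2}t$ also gives $a^2-b^2=0$, which is impossible. If $N=2$, then $a\ne\pm b$, and the quadratic part of $q$ is $\im(a-b)(s^2-t^2)-2(a+b)st$. Then $\mathcal E$ contains polynomials of degrees $0,1,2$, which is impossible too.

So $q=As+Bt+q_0$ and $p=At-Bs+p_0$, with constant coefficients and $A\ne0$. Equation \eqref{func} reads
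\[
\tfrac43(Bp+Aq)=qW'+2BW .
\]
The coefficient of $s$ gives $AW'=\frac43(A^2-B^2)$, and then that of $t$ gives $8AB=9BW'$. If $B=0$, then $v$ is constant, and we obtain $L_1$. Otherwise $A^2=3B^2$, and we may normalize $B=1$, $A=\sqrt3$, $p_0=q_0=0$. The equation is then equivalent to $W=\frac89\sqrt3\,t$, which is $L_2$.
\end{proof}

\section{Examples}\label{sec5}
In this section we study a family of conic bundles which contains both surfaces with five deformations and smooth $D_0$-surfaces. Smooth Legendrian conic bundles also arise from the hyperplane sections of \cite{Bu2}. Our concern here is with their deformations.

Write $\C^6=V_1\oplus V_2\oplus V_3$ as an orthogonal sum of symplectic planes. For nonconstant maps $R_i:C\to\PP(V_i)$ from a Riemann surface, let $\Sigma(R_1,R_2,R_3)$ be the image in $\PP^5$ of the conic bundle
\begin{equation}\label{bundle}
\textstyle\{\sum z_i^2\,dR_i=0\}\subset\PP\bigl(\bigoplus R_i^*\cO(-1)\bigr),
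\end{equation}
where $z_i(1,R_i)$ is the component in $V_i$. In a local coordinate $t$, the vectors $\varphi_i=(R_i')^{-1/2}(1,R_i)$ satisfy
\[
\la\varphi_i,\varphi_i'\ra=1,\qquad \varphi_i''=\lambda_i\varphi_i,\qquad \lambda_i=-\tfrac12\{R_i,t\},
\]
where the braces denote the Schwarzian derivative.

\subsection{Surfaces with five $\Psi$-deformations}

\begin{theorem}\label{five}
Assume the $\lambda_i$ are not all equal. The general germ $x$ of $\Sigma(R_1,R_2,R_3)$ is a nondegenerate Legendrian germ, marked by the conics. If the ratio $(\lambda_1-\lambda_2):(\lambda_1-\lambda_3)$ is constant, it is of type $D_0$. Otherwise its web is not flat, and $\Def(x)$ has exactly five elements.
\end{theorem}

\begin{proof}
\texttt{Step 1.} Consider a coframe $\alpha=Q^{-1/2}d\xi$, $\beta=dt$, where $Q=Q(\xi,t)$ is nonzero. Put $\ell=\log Q$. In this step a prime denotes $\partial_\xi$. One has
\[
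\gamma=-\tfrac14\ell_t\,dt,\qquad \kappa=\tfrac14Q^{1/2}\ell_t',\qquad X=Q^{1/2}\partial_\xi,
\]
and $YF=Q(F/Q)_t$ in weight $-4$. Define
\[
p=p^{\xi}=-4Q^{3/4}(Q^{1/4})''=-Q(\ell''+\tfrac14\ell'^2)=-Q''+\tfrac34Q'^2/Q .
\]
Then $p_2=-4\kappa_1$, so \eqref{II} holds with $q=0$. For $q=0$, equation \eqref{III} is $p_{111}=4pp_1$. Now
\[
p_{11}-2p^2=-QQ''''+Q'Q'''-\tfrac12Q''^2 ,
\]
and the $\xi$-derivative of this is $-QQ^{(5)}$. So \eqref{III} holds if $Q$ is a polynomial of degree at most four in $\xi$.

In another coordinate $\zeta=\zeta(\xi)$ the same coframe is given by $Q\zeta'^2$ in place of $Q$. The transformation rule for the second derivative of a density of degree $-\frac12$ gives
\begin{equation}\label{schw}
p^\zeta=p^\xi-2Q\{\zeta,\xi\}.
\end{equation}

\hd{Step 2.} Parametrize the surface by $\tilde x=\sum y_i(\xi)\varphi_i(t)$, where $y=(\xi^2-1,\ \im(\xi^2+1),\ 2\xi)$. Since $\sum y_i^2=0$ and $\sum y_i'^2=4$, it is Legendrian, with cubic $4(3\,d\xi^2dt+Q\,dt^3)$. Here
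\[
Q=-\tfrac14\textstyle\sum\lambda_iy_i^2=a(\xi^4+1)+b\xi^2,
\]
with $a=\frac14(\lambda_2-\lambda_1)$ and $b=\frac12(\lambda_1+\lambda_2)-\lambda_3$. So the coframe of Step 1 is adapted, with lift $x=\frac12Q^{-1/2}\tilde x$.

The functions $Q^{-1/4}$ and $\xi Q^{-1/4}$ solve $X^2y=\frac14p^\xi y$, and for fixed $t$ the lift $x$ is a quadratic form in them. Hence $X^3x=p^\xi Xx+\frac12(Xp^\xi)x$. Thus $x$ has $p=p^\xi$ and $q=0$. Moreover $\kappa=0$ exactly when $a:b$ is constant. In that case $x$ is of type $D_0$.

\hd{Step 3.} The tensor $Q\,\partial_\xi^2$ is invariant under the Klein group $\xi\to\pm\xi^{\pm1}$. For the quotient coordinates $\zeta$ of its five subgroups one finds
\[
\begin{array}{c|l}
\zeta & Q\,(d\zeta/d\xi)^2\\ \hline
\xi & a\zeta^4+b\zeta^2+a\\
\xi^2 & 4\zeta(a\zeta^2+b\zeta+a)\\
\xi+\xi^{-1} & (\zeta^2-4)(a\zeta^2+b-2a)\\
\xi-\xi^{-1} & (\zeta^2+4)(a\zeta^2+b+2a)\\
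\xi^2+\xi^{-2} & 4(\zeta^2-4)(a\zeta+b).
\end{array}
\]
All have degree at most four. By Step 1, the five triples $(p^\zeta,\,0,\,v+\frac23(p^\zeta-p^\xi))$ satisfy \eqref{II} and \eqref{III}. They satisfy \eqref{I} because $(p^\xi,0,v)$ does. So they are $\Psi$-deformations of $x$. No two of the five coordinates differ by a M\"obius transformation, so the triples are distinct by \eqref{schw}. If $\kappa\not\equiv0$ there are no others, by the bound in Theorem \ref{count} a).
\end{proof}

\subsection{Smooth surfaces}
Let $C=\PP^1$, with coordinate $t$. Call a map $R:\PP^1\to\PP^1$ of degree $d\ge2$ \emph{simple} if it has $2d-2$ distinct critical values. Put $\Sigma_R=\Sigma(t,t,R)$.

\begin{theorem}\label{smooth}
\textnormal{a)} For $R$ simple of degree $d$, $\Sigma_R$ is a smooth rational surface of Picard number $2d$, whose general germ is of type $D_0$.

\textnormal{b)} The surface $\Sigma(t,t^2,t+t^{-1})$ is smooth, and its general germ has exactly five $\Psi$-deformations.
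\end{theorem}

\begin{proof}
In both cases the discriminant $dR_1dR_2dR_3$ has simple zeros. So the conic bundle $N$ of \eqref{bundle} is smooth. In case a) it has $2d-2$ singular fibres, hence Picard number $2d$. We show that $N\to\PP^5$ is an embedding.

At a point where $z_i\,dR_i\ne0$ for some $i$, the whole $\PP^2$-bundle is immersed, since projection to $\PP(V_i)$ recovers $R_i(t)$. The other points of $N$ are the nodes of the singular fibres. There the tangent plane of $N$ is that of the fibre $\PP^2$, which is linearly embedded.

For injectivity it suffices to recover $t$ from the image point. This is clear if $z_i\ne0$ for some $i$ with $R_i=t$. If only one $z_i$ is nonzero, $t$ is a critical point of $R_i$, and is determined by $R_i(t)$. There remains $z_1=0$, $z_2z_3\ne0$ in case b). The values $t^2$ and $t+t^{-1}$ determine $t$ unless $t=\pm\im$. These two points are separated by $-z_2^2/z_3^2=dR_3/dR_2=\mp\im$.

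Finally, $(\lambda_1,\lambda_2,\lambda_3)$ is $(0,0,-\frac12\{R,t\})$ in case a), and $(0,\frac34t^{-2},3(t^2-1)^{-2})$ in case b). So Theorem \ref{five} applies.
\end{proof}

\section{Projective surfaces}\label{sec6}
In this last section we prove the converse of Theorem \ref{smooth} a).

\begin{theorem}\label{global}
Let $M\subset\PP^5$ be a smooth irreducible projective Legendrian surface. Some marked nondegenerate germ of $M$ has more than five $\Psi$-deformations if and only if $M$ is congruent to $\Sigma_R$ for a simple map $R$.
\end{theorem}

Wang's del Pezzo surface has Picard number four, so it is the case $d=2$. By Theorems \ref{count}, \ref{three} and \ref{one} there are six types of germ to examine. Propositions \ref{alg} and \ref{sing} exclude all but $D_0$, and Proposition \ref{D0} treats that type.

For a function $h(\sigma)$ we use the Lax pair
\[
\cH_h=\partial_\sigma^2-\tfrac23h,\qquad \cP_h=\partial_\sigma^3-h\,\partial_\sigma-\tfrac12h' .
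\]
These two operators commute when $h'''=4hh'$.

\subsection{Algebraic surfaces}

\begin{proposition}\label{alg}
Let $M\subset\PP^5$ be an irreducible algebraic Legendrian surface, possibly singular. A germ of $M$ with infinitely many $\Psi$-deformations is of type $D_0$, or of type $D_1$ or $L_0$ with $c=0$. If it has a three parameter family, $M$ is birationally ruled.
\end{proposition}

\begin{proof}
There is an adapted coframe which is algebraic over $\C(M)$. In this coframe $x,p,q,v$ and their covariant derivatives are algebraic functions. In each case to be excluded, some covariant expression of nonzero weight is a nonzero constant in flat coordinates. It is $q$ for $D_1$, $q_t$ for $D_2$, and $q_s$ for $L_1,L_2$. For $L_0$ it is $c=f_{sss}-4ff_s$, where $f$ is a constant linear combination of $p,q,v$. So the factor relating the two coframes is algebraic. Hence $x,p,q,v$ and their derivatives are algebraic on $M$ in the flat coframe too.

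The formulas of Section \ref{sec4} now show that $s,t$ are algebraic on $M$. For $D_1$ and $L_0$ one uses the integrated equations $p''-2p^2=cs+\mathrm{const}$, and their analogues for $f,g$. Therefore $x,p,q,v$ are algebraic functions of $s,t$, and can be expanded in Puiseux series.

\hd{Case $D_1$ or $L_0$ with $c\ne0$, or $L_2$.} Expand at $t=\infty$ for $D_1$ and $L_2$, and at $\sigma=\infty$, with $\tau$ fixed, for $L_0$. Then $v$ has positive order of growth. For $L_0$ this holds because $f''=2f^2+c\sigma+\mathrm{const}$ has no bounded Puiseux solution. Differentiation does not raise the order of growth, so $x_{ss}-x_{tt}=vx$ is impossible.

\hd{Case $L_1$.} The frame equations have polynomial coefficients. So $x$ is entire and algebraic, hence polynomial. Let $x_0$ be its part of top degree $N$. By \eqref{linear}, $k=0$, and $x_0$ is killed by $\partial_s^2-\partial_t^2$ and by $t\partial_s+s\partial_t$. The first condition makes it a combination of $(s\pm t)^N$, and the second gives $N=0$. This is absurd.

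\hd{Case $D_2$.} Comparing orders at $s=\infty$ in the equation for $p$ gives $p=as+o(s)$ with $a\ne0$. Expand a nonzero scalar solution of \eqref{linear} at $t=0$. Let $t^\nu y(s)$ be its leading term, and let $\mu$ be the order of $y$ at $s=\infty$. The two equations give
\[
\nu(\nu-1)+k=0,\qquad y'''=py'+\bigl(\nu+\tfrac12(p'-1)\bigr)y .
\]
Hence $a\mu+\nu+\frac12(a-1)=0$, and at most two pairs $(\nu,\mu)$ occur. But a six dimensional space of such series has six distinct leading pairs.

This proves the first assertion. In type $D_0$ we have $\cP_px=0$, and $\cP_p$ is the symmetric square of $\partial_s^2-\frac14p$. So the curves $t=\mathrm{const}$ are arcs of smooth conics. In type $D_1$ with $c=0$ the coefficients do not depend on $t$, so the translations of $t$ are induced by $\Sp$. Then a connected linear algebraic group acts nontrivially on $M$. In both cases $M$ is covered by rational curves.
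\end{proof}

\subsection{Singularities of types $D_1$ and $L_0$}

\begin{proposition}\label{sing}
A smooth projective Legendrian surface $M$ has no germ of type $D_1$ or $L_0$ with $c=0$.
\end{proposition}

\begin{proof}
In type $D_1$ the system \eqref{linear} is
\begin{equation}\label{sysD}
\cH_px=x_{tt}+kx,\qquad \cP_px=x_t .
\end{equation}
In type $L_0$ it is equivalent to
\[
(\cH_f+\cH_g)x=\tfrac12kx,\qquad(\cP_f+\cP_g)x=0,
\]
where $\cH_g,\cP_g$ act in $\tau$. The last equation is obtained by subtracting the second equation of \eqref{linear} from $\frac32\partial_s$ of the first. In type $D_1$ put $(\sigma,\tau,h)=(s,t,p)$. In type $L_0$ put $h=f$, where by symmetry we may assume $f$ is not constant.

\hd{Case $h$ not constant.} The operators $\cH_h,\cP_h$ preserve the solution space. So
\[
\cH_hx=Hx,\qquad\cP_hx=Kx
\]
for constant matrices $H,K$. After a translation $h=3\wp(\sigma)$, where $\wp=\sigma^{-2}+\cdots$ is a possibly degenerate Weierstrass function. The first equation continues $x$ analytically to a punctured neighbourhood of $\sigma=0$, for $\tau$ in a disc. The continuation still maps into $M$ and is still adapted, so it is an immersion. Since $\wp$ is even, the Frobenius method gives
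\[
x=\sigma^{-1}E_1(\sigma)a(\tau)+\sigma^2E_2(\sigma)b(\tau),
\]
with even holomorphic matrices $E_i$, $E_i(0)=I$. Comparing residues in $\cP_hx=Kx$ gives $-3b=Ka$. Hence $[a(\tau)]$ is not constant, for otherwise $[x]$ would depend on $\sigma$ only.

Near a general point of the line $\sigma=0$, the map $[\sigma x]$ into $M$ is thus holomorphic and immerses that line, while its $\sigma$-derivative vanishes on the line. As $M$ is smooth, the map is locally a cyclic cover of degree at least two, ramified along the line. Let $\iota\neq\mathrm{id}$ be a deck transformation. It preserves the web of parallel lines $dt\,(3ds^2+dt^2)=0$, which is pulled back from $M$. So it preserves the Chern connection and is affine. It also preserves the Hessian $ds^2-dt^2$ of this cubic, up to a factor. Since it fixes $\sigma=0$ pointwise, it is the orthogonal reflection $(\sigma,\tau)\to(-\sigma,\tau)$.

In type $L_0$ this reflection takes $dt$ to a multiple of $ds$, so it does not preserve the web. In type $D_1$, $x(-s,t)$ is a second adapted lift, so $x(-s,t)=\pm x(s,t)$. The two sides of $\cP_px=x_t$ then have opposite parity, and $x_t=0$. Both conclusions are absurd.

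\hd{Case $h$ constant.} The type is $D_1$, and $p,v$ are constant. So $x=\exp(sA+tB)x(0)$, for commuting $A,B$ in the Lie algebra of $\Sp$. By \eqref{sysD}, $\C[A,B]$ is the coordinate ring of the scheme
\[
Z=\{a^2-b^2=v,\ \ a^3=pa+b\}\subset\C^2 ,
\]
which has length six. The Zariski closure $G$ of $\{\exp(sA+tB)\}$ is connected and commutative, and acts on $M$ with finite kernel and an open orbit. Hence $\dim G=2$, and the span of $A,B$ is closed under Jordan decomposition.

We claim that $G$ is a torus. The scheme $Z$ is not supported at the origin, since for $v=0$ it contains the points $b=\pm a$, $a^2=p\pm1$. So if the claim fails, there are independent linear forms $l,l'$ on $\C^2$ such that $Z$ is supported on $l=0$, and each local component of $Z$ lies in a line $l'=\mathrm{const}$. If $v\ne0$, the conic is smooth, and $Z$ has length at most $2\cdot2$. If $v=0$, the origin contributes at most three, and there are at most two other points, each of length one. Either way the length is less than six. The claim follows.

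So $Z$ consists of six distinct weights, and $M$ is their projective toric variety. We use the polygon argument of \cite{Bu1}. The convex hull of $Z$ is symmetric about the origin. No edge contains three weights, because any line contained in the conic passes through the origin. Since $M$ is smooth, the two edge vectors at each vertex then form a basis of the lattice generated by the differences of weights. A parallelogram with this property contains only four weights. So the polygon is a hexagon, and the basis condition makes it affinely regular.

There are therefore three pairwise independent linear forms taking only the values $0,\pm1$ on $Z$. They give three constant vector fields $\partial$ with $\partial^3x=\partial x$. Since $\Phi(\partial)=-\la x,\partial^3x\ra=0$, these are the three asymptotic directions. One of them is proportional to $\partial_s$, and so $q=0$. This contradicts $q=1$.
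\end{proof}

\subsection{Smooth $D_0$-surfaces}

\begin{proposition}\label{D0}
A smooth irreducible projective Legendrian surface $M$ with a germ of type $D_0$ is congruent to $\Sigma_R$ for a simple map $R$.
\end{proposition}

\begin{proof}
\texttt{Step 1.} $M$ is a conic bundle.

A curve $t=\mathrm{const}$ lies on a smooth conic $\Gamma\subset M$, which spans the Lagrangian subspace $\Pi=\mathrm{span}(x,x_s,x_{ss})$. Let $\hat T$ denote the tangent space of the affine cone. The symplectic form defines a pairing
\[
(\hat TM/\hat T\Gamma)\otimes(\Pi/\hat T\Gamma)\to\cO_\Gamma,
\]
which is nonzero because $\la x_t,x_{ss}\ra=1$. The two line bundles have degrees $\Gamma^2-2$ and $2$. So $\Gamma^2\le0$, and equality holds since $\Gamma$ moves. A smooth rational curve of square zero is a fibre of a morphism $M\to C$ onto a smooth curve, \cite[V.4.3]{BHPV}. Every fibre has degree two, so it is a smooth conic or a pair of distinct concurrent lines. The spans of the fibres form a Lagrangian subbundle $\Pi\subset C\times\C^6$. The surface $M\subset\PP(\Pi)$ is locally given by a quadratic form $B(z)$, where $z$ is a coordinate on $C$. As $M$ is smooth, $\det B$ has simple zeros.

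Write $\Pi$ locally as $\{(a,S(z)a)\}$, with $S$ symmetric. The Legendrian condition is $a^tS'a=0$ on $M$, so $S'=\mu B$ for a holomorphic function $\mu$. Suppose $\mu(z_0)=0$. Choose a point of that fibre with $a^tB'a=0$. There $\partial_z$ is tangent to $M$, and is killed by the map to $\PP^5$, which is impossible. So we may take $B=S'$. Intrinsically, $S'$ is the \emph{velocity} $\Pi\to\C^6/\Pi$, $\varphi\mapsto\varphi'$.

\hd{Step 2.} The Jacobi operator.

We use the matrix Schwarzian derivative of a curve of Lagrangian subspaces, see \cite{AZ}. Call a section $\varphi=(a,Sa)$ \emph{normal} if $\varphi''\in\Pi$. Where the velocity is invertible, this means $a'=-\frac12Ta$ with $T=S'^{-1}S''$. Normal sections then satisfy
\[
\varphi''=J\varphi,\qquad J=\tfrac14T^2-\tfrac12T'\in\mathrm{End}\,\Pi .
\]
If $\varphi$ is normal for a coordinate $t$, then $(dt/dz)^{-1/2}\varphi$ is normal for $z$. So the traceless part of $J$ transforms as a quadratic differential.

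In type $D_0$ the system \eqref{linear} is $\cH_px=x_{tt}-Wx$, $\cP_px=0$. As before, $\cH_px=Hx$ for a constant matrix $H$. The sections $x(s,\cdot)$ span $\Pi$, and $Hx=x_{ss}-\frac23px$ lies in $\Pi$ and is independent of $x$. So $H$ preserves $\Pi$ and is not scalar on it. These sections are normal for $t$, with $J=H+W$. By analytic continuation, $H$ preserves $\Pi$ over all of $C$, and
\begin{equation}\label{JH}
J=\rho\,H|_\Pi+\text{scalar}
\end{equation}
for a meromorphic quadratic differential $\rho\neq0$. The eigenvalues of $H|_\Pi$ are constant, being eigenvalues of $H$.

\hd{Step 3.} There is a singular fibre.

The determinant of the velocity is a section of $(\det\Pi^*)^2\otimes K_C^3$, and $\deg\Pi<0$. If it has no zero, then $C=\PP^1$ and $\deg\Pi=-3$. A trivial summand of $\Pi$ would be spanned by a constant vector, which lies in the kernel of the velocity. So $\Pi=\cO(-1)^3$, and $\Pi$ is spanned by sections linear in $z$. Then $J=0$, contrary to \eqref{JH}.

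\hd{Step 4.} $H$ is semisimple with two eigenvalues.

Let $z=0$ be a singular fibre. As $\det S'$ has a simple zero, $T=P/z+O(1)$, where $P$ has rank one and trace one. So $P^2=P$, and $z^2J\to\frac34P$. Compare traceless parts in \eqref{JH}. Since the eigenvalues of $H|_\Pi$ are constant and $P-\frac13I$ is not nilpotent, $z^2\rho$ has a finite nonzero limit. After scaling $H$ and adding a scalar to it, we may assume $H|_\Pi=P$ at $z=0$. The eigenvalues of $H|_\Pi$ are then $0,0,1$.

Let $F_0,F_1\subset\C^6$ be the corresponding generalized eigenspaces of $H$. Then $\Pi=\Pi^0\oplus\Pi^1$, where $\Pi^i\subset F_i$ are subbundles of ranks $2$ and $1$. The velocity is generically invertible, so $\dim F_0=4$ and $\dim F_1=2$. The velocity is the direct sum of the maps $\Pi^i\to F_i/\Pi^i$, and exactly one of these is invertible at $z=0$. On that summand the equation for normal sections is regular, so $J$ is holomorphic. As $J$ has a pole on $\Pi^1$, that summand is $\Pi^0$.

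The traceless part of $J|_{\Pi^0}$ is $\rho H|_{\Pi^0}$, and $\rho$ has a double pole. So $H\varphi=O(z^2)$ for every local section $\varphi$ of $\Pi^0$. The vectors $\varphi(0),\varphi'(0)$ span $F_0$. Hence $H=0$ on $F_0$.

\hd{Step 5.} Conclusion.

Let $\varphi,\psi$ be normal sections near a general point. Differentiating $\la\varphi,\psi\ra=0$ three times shows that $\la\varphi',\psi'\ra=0$, that $\la\varphi,\psi'\ra$ is a constant symmetric form, and that $J$ is self-adjoint for it. This form is nondegenerate. By Step 4, $J$ acts on $\Pi^0$ and $\Pi^1$ by different scalars. So there is an orthonormal basis $\varphi_1,\varphi_2,\varphi_3$ of normal sections with $\varphi_i''=\lambda_i\varphi_i$ and $\lambda_1=\lambda_2$.

The planes $V_i=\mathrm{span}(\varphi_i,\varphi_i')$ are constant, symplectic and mutually orthogonal. The lines $\Pi\cap V_i$ define maps $R_i:C\to\PP(V_i)$, with $R_1=R_2$ in suitable symplectic bases. By Step 1, $M=\Sigma(R_1,R_1,R_3)$, and $(dR_1)^2dR_3$ has simple zeros. So $R_1$ is unramified, and identifies $C$ with $\PP^1$. The critical points of $R_3$ are simple, and there is at least one by Step 3. The node of the fibre over a critical point is its critical value in $\PP(V_3)\subset\PP^5$. Distinct fibres are disjoint, so the critical values are distinct. Thus $R_3$ is simple.
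\end{proof}

This completes the proof of Theorem \ref{global}.

\end{document}
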